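\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{A short construction of static shells for the
Vlasov-Poisson and Vlasov-Einstein systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rein's theorems on the existence
of static shells of finite mass and extent for the Vlasov-Poisson and
Vlasov-Einstein systems. Instead of perturbing a known steady state, we
take the amplitude of the ansatz large and compare with a Kepler or
Schwarzschild potential. For shells no upper bound on the polytropic
exponent is needed.
\end{abstract}

\section{Introduction}

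A collisionless, self-gravitating gas, such as the stars of a galaxy, is
modeled by a density $f=f(x,v)\geq0$, where $x,v\in\R^3$ are position and
momentum. We consider static, spherically symmetric states, write $r=|x|$
and $'=d/dr$, and normalize all physical constants to one. With Newtonian
gravity such a state solves the Vlasov-Poisson system
\begin{gather}
v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=0, \label{nv}\\
(r^2U')'=4\pi r^2\rho,\qquad \rho=\int f\,dv,\qquad
\lim_{r\to\infty}U(r)=0. \label{nf}
\end{gather}
In general relativity the potential $U$ gives way to the metric
$-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$. With $w=x\cdot v/r$, the
Vlasov-Einstein system reads
\begin{gather}
\frac{v}{\sqrt{1+v^2}}\cdot\nabla_xf
-\sqrt{1+v^2}\,\mu'\,\frac xr\cdot\nabla_vf=0, \label{rv}\\
e^{-2\lambda}(2r\lambda'-1)+1=8\pi r^2\rho,\qquad
e^{-2\lambda}(2r\mu'+1)-1=8\pi r^2p, \label{rf}\\
\rho=\int\sqrt{1+v^2}\,f\,dv,\qquad
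p=\int\frac{w^2}{\sqrt{1+v^2}}\,f\,dv, \label{rdef}\\
\lambda(0)=0,\qquad
\lim_{r\to\infty}\lambda(r)=\lim_{r\to\infty}\mu(r)=0. \label{rbc}
\end{gather}
Rein \cite{R99} proved that both systems have solutions whose matter fills
a shell $R_i\leq r\leq R_0$ with $R_i>0$. This note gives a simpler proof
of his two theorems.

The starting point is the usual one. The quantity $L=|x\times v|^2$ and the
particle energy, which is $E=\frac12v^2+U$ or $E=e^\mu\sqrt{1+v^2}$
respectively, are conserved along characteristics. Hence so is
\begin{equation}\label{ansatz}
f=c_0\,(E_0-E)_+^k\,(L-L_0)_+^l ,
\end{equation}
and as in \cite{R99} this is the sense in which $f$ solves the Vlasov
equation. Here $t_+^k=0$ for $t\leq0$. The exponents are given, while
$c_0>0$, $E_0$, and $L_0\geq0$ are to be chosen. The source terms are
computed from the formula
\begin{equation}\label{int}
\int\phi(v^2)\,w^{2j}(L-L_0)_+^l\,dv
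=\pi B(l+1,j+\tfrac12)\,r^{2l}
\int_0^\infty\phi\Bigl(t+\frac{L_0}{r^2}\Bigr)\,t^{l+j+1/2}\,dt ,
\end{equation}
where $j=0,1$ and $B$ is the beta function. It follows from
$dv=\pi r^{-2}dw\,dL$ and the substitution $t=w^2+(L-L_0)/r^2$. What is
left is an ordinary differential equation for $U$ or $\mu$. The difficulty
is to show that $U$ or $e^\mu$ reaches the cut-off $E_0$, so that the
matter ends.

In \cite{R99} this is taken from \cite{BFH,R94} for $L_0=0$, where the
support is a ball, and is carried over to small $L_0>0$ by Gronwall
estimates. We obtain shells directly. Fix $L_0>0$ and the inner radius, and
suppose that the cut-off is never reached. Then the potential stays below a
Kepler or Schwarzschild potential which {\em does not depend on $c_0$}. The
mass within a suitable fixed radius is therefore at least a fixed multiple
of $c_0$. But this mass also has an upper bound independent of $c_0$, which
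is absurd for $c_0$ large.

The argument is Step~2 of each proof below. It does not use the assumption
$k<3l+7/2$ of \cite{R99}. Moreover, our relativistic shells obey
(\ref{ansatz}) everywhere and not just near their support. The statements
in \cite{R99} include the balls quoted from \cite{BFH,R94}, so we prove
that case as well, in Step~3. A reader interested only in shells may skip
that step. One regularity assertion of \cite{R99} has to be corrected at
the endpoint $k+l+1/2=0$, cf.\ the remark at the end of Section~2.

We close the introduction with the related literature and the ideas we take
from it. The Newtonian balls of \cite{BFH} rest on Sansone's theorem on the
Emden-Fowler equation \cite{S}, which we reprove by a classical identity of
Pohozaev type \cite{P}. Obtaining relativistic balls from the Newtonian
limit is due to \cite{RR93,R94}; we merely replace the error estimates by
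compactness. Dynamical systems proofs for balls are given in
\cite{HRU,FHU}. The simplest finiteness proof we know of is that of Ramming
and Rein \cite{RaR}, who note that it extends to $L_0>0$. Like the earlier
criterion in \cite{RR00} it requires $k<l+3/2$, and so covers only part of
the range in \cite{R99}. We follow \cite{RaR} in deriving a contradiction
from a bound $E_0-U\geq C/r$. The additional observation is that for a
shell the inner boundary supplies a constant $C$ which is independent of
the amplitude. Comparison with the Schwarzschild metric is used in
\cite[Sect.~5]{R94} for matter around a black hole. Andr\'easson \cite{A07}
constructs thin, highly relativistic shells for $k\geq0$, $l\geq1/2$ by a
considerably longer analysis, one step of which also plays a lower bound on
$\rho$ against the absence of trapped surfaces. In \cite{A21} he adapts
that analysis to massless particles and large $L_0$. The scalings in Step~5
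are those of \cite{R99}. No result of these papers is assumed in the proofs
below.

\section{The nonrelativistic case}

In this section the exponents satisfy
\[
k>-1,\qquad l>-1,\qquad n:=k+l+\tfrac32\geq1 .
\]
Put $y=E_0-U$. By (\ref{int}) the ansatz (\ref{ansatz}) gives
\begin{equation}\label{nrho}
4\pi\rho=c\,r^{2l}\Bigl(y-\frac{L_0}{2r^2}\Bigr)_+^n ,
\end{equation}
where $c/c_0>0$ depends only on $k$ and $l$. The Poisson equation is
satisfied if
\begin{equation}\label{node}
y'=-\frac{m}{r^2},\qquad m'=4\pi r^2\rho,\qquad m(0)=0 .
\end{equation}
Functions of $r$ are also regarded as functions on $\R^3$.

\begin{thm}
Let $M>0$ and $R_0>0$. The system (\ref{nv}), (\ref{nf}) has solutions of
the form (\ref{ansatz}) with $E_0<0$, total mass $M$, and
$\supp\rho=[R_i,R_0]$, of the following kinds:
\begin{itemize}
\item[(a)] a shell, with $L_0>0$ and $0<R_i<R_0$; here $R_i$ or $L_0$ may
be prescribed in place of $R_0$;
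\item[(b)] if $k<3l+7/2$, a ball, with $L_0=R_i=0$.
\end{itemize}
We have $U\in C^2([0,\infty[)\cap C^2(\R^3)$. If $n>1$ then
$\rho\in C^1([0,\infty[)\cap C^1(\R^3)$, and if $n=1$ then $\rho$ is
locally Lipschitz. In case (b) with $0\neq l\leq1/2$ this regularity is
claimed only for $r>0$.
\end{thm}

\noindent{\em Proof.}

\step{Step 1: The initial value problem.}
We solve (\ref{nrho}), (\ref{node}) with $y(0)=1$. For (a) take $L_0=2$ and
$R_i=1$. Then $y=1$, $m=0$ is a solution on $[0,1]$. For (b) take
$L_0=R_i=0$. For small $\delta$ the map $y\mapsto1-\int_0^rs^{-2}m\,ds$
takes $\{y\in C([0,\delta])\mid0\leq y\leq1\}$ into itself and has
Lipschitz constant $O(\delta^{2l+2})$, which gives a solution on
$[0,\delta]$. In both cases the solution extends to $[0,\infty[$, because
the system is locally Lipschitz for $r>0$, and $y\leq1$ implies
$4\pi\rho\leq c\,r^{2l}$.

The function $z=ry$ is concave:
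\begin{equation}\label{z}
z'=y-\frac mr,\qquad z''=-\frac{m'}{r}\leq0 .
\end{equation}
We claim that for suitable $c$ the function $y$ has a zero. Suppose that
$y>0$ everywhere. A positive concave function on $]0,\infty[$ is
nondecreasing, so
\begin{equation}\label{nkey}
z'\geq0,\qquad\mbox{that is,}\qquad m\leq z .
\end{equation}

\step{Step 2: Shells.}
For $r\geq1$, (\ref{nkey}) gives $z\geq z(1)=1$, i.e., $y\geq1/r$. Hence
\[
2\geq z(2)\geq m(2)\geq
c\int_1^2r^{2l+2}\Bigl(\frac1r-\frac1{r^2}\Bigr)^ndr ,
\]
which is false for $c$ large.

\step{Step 3: Balls.}
Take $c=1$, and let $\theta=1/(2l+3)\in\,]0,1[$ and $F=\theta m'z-mz'$.
From $m'z=r^{2l+3}y^{n+1}$ and (\ref{z}) we get $F(0+)=0$ and
\[
F'=\Bigl(m'y-\theta(n+1)\frac{mm'}r\Bigr)-\Bigl(m'y-2\frac{mm'}r\Bigr)
=\theta\,\bigl(3l+\tfrac72-k\bigr)\frac{mm'}{r}>0 .
\]
Thus for $r\geq1$,
\begin{equation}\label{poh}
(z\,m^{-\theta})'=-F\,m^{-1-\theta}\leq-F(1)\,m^{-1-\theta}<0 .
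\end{equation}
By (\ref{nkey}), $m^{1-\theta}\leq z\,m^{-\theta}$, so $m$ is bounded. But
then the derivative in (\ref{poh}) stays below a negative constant, which
contradicts $z>0$.

\step{Step 4: Support and boundary condition.}
Fix $c$ such that $y$ has a zero. For $r>0$ the density is positive
precisely where the concave function $q=z-L_0/(2r)$ is positive. Now $q$
vanishes at $R_i$, is positive just to the right of $R_i$, and is
nonpositive at the zero of $y$. Hence $\{q>0\}$ is a bounded interval
$]R_i,R_0[$; the value of $R_0$ is adjusted in Step~5. For $r\geq R_0$ we
have $y=y_\infty+m(R_0)/r$, and $y_\infty<0$ since $y$ has a zero. With
$E_0=y_\infty$ and $U=E_0-y$ we have solved (\ref{nv}), (\ref{nf}).

\step{Step 5: Regularity and scaling.}
For $r>0$ the regularity is read off from (\ref{nrho}), (\ref{node}). Near
the center of a shell $\rho=0$ and $U$ is constant. For a ball with $l=0$
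or $l>1/2$ we have $y'=O(r^{2l+1})$, so near the center $\rho$ is $C^1$ up
to $r=0$, with $\rho'(0)=0$. Then
\begin{equation}\label{sigma}
\sigma(r):=\frac{m(r)}{r^3}=4\pi\int_0^1t^2\rho(rt)\,dt
\end{equation}
and $U'=r\sigma$ are $C^1$ there too. Since $\rho'(0)=U'(0)=0$, this
regularity carries over to $\R^3$.

For $a,b>0$ the pair $a^2b^{-1}f(ax,v/b)$, $b^2U(ax)$ is again a solution
of the form (\ref{ansatz}). The radii are multiplied by $1/a$, the mass by
$b^2/a$, $L_0$ by $b^2/a^2$, and $E_0$ by $b^2$. A suitable choice of $a$
and $b$ gives the prescribed values. \prfe

\noindent{\bf Remark:} In \cite[Thm.~1]{R99}, $\rho\in C^1$ is asserted for
$n=1$ as well. This fails for every nontrivial, compactly supported
solution of the form (\ref{ansatz}). Indeed, concavity forces $q'(R_0)<0$,
so that $4\pi\rho=c\,r^{2l-1}q_+$ has a corner at $R_0$.

\section{The relativistic case}

In this section
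\[
k\geq0,\qquad l>-\tfrac12,\qquad\mbox{so that}\quad n=k+l+\tfrac32>1 .
\]
Put $u=e^\mu\sqrt{1+L_0/r^2}$. By (\ref{int}) the ansatz (\ref{ansatz})
gives
\begin{equation}\label{rrho}
\rho=c_0\,r^{2l}e^{-(2l+4)\mu}g(u),\qquad
p=c_0\,r^{2l}e^{-(2l+4)\mu}h(u),
\end{equation}
where, with $c_l=2\pi B(l+1,\frac12)$,
\begin{align*}
g(u)&=c_l\int_u^\infty(E_0-E)_+^k\,E^2(E^2-u^2)^{l+1/2}\,dE,\\
h(u)&=\frac{c_l}{2l+3}\int_u^\infty(E_0-E)_+^k\,(E^2-u^2)^{l+3/2}\,dE .
\end{align*}
Note that $0\leq p\leq\rho$. If we write $e^{-2\lambda}=1-2m/r$, the field
equations (\ref{rf}) become
\begin{equation}\label{rode}
\mu'=\frac{m+4\pi r^3p}{r(r-2m)},\qquad m'=4\pi r^2\rho ,
\end{equation}
to be solved with $m(0)=0$ and $2m<r$ for $r>0$.

\begin{thm}
The system (\ref{rv})--(\ref{rbc}) has solutions which are everywhere of
the form (\ref{ansatz}), with $E_0>0$, finite ADM mass $M=\int\rho\,dx$,
and $\supp\rho=\supp p=[R_i,R_0]$, $R_i<R_0<\infty$, of the following
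kinds:
\begin{itemize}
\item[(a)] a shell, with $L_0>0$ and $R_i>0$; any one of $M$, $R_0$, $R_i$,
$L_0$ may be given an arbitrary positive value;
\item[(b)] if $k<3l+7/2$, a ball, with $L_0=R_i=0$; either $M>0$ or $R_0>0$
may be prescribed.
\end{itemize}
We have $\lambda,\mu\in C^2([0,\infty[)\cap C^2(\R^3)$ and
$\rho,p\in C^1([0,\infty[)\cap C^1(\R^3)$. In case (b) with
$0\neq l\leq1/2$ this regularity is claimed only for $r>0$.
\end{thm}

\noindent{\em Proof.}

\step{Step 1: The initial value problem.}
We take $E_0=1$ and postpone the condition on $\mu$ at infinity. The
substitution $E=u+(1-u)s$, $0\leq s\leq1$, shows that
\begin{equation}\label{gh}
g(u)=(1-u)_+^n\,G(u),\qquad h(u)=(1-u)_+^{n+1}H(u),
\end{equation}
with $G$ and $H$ smooth and positive on $]0,\infty[$. In particular
$g,h\in C^1$.

For (a) take $L_0=1/3$, $R_i=1$, and $e^{2\mu(0)}=3/4$. Then $\mu=\mu(0)$,
$m=0$ is a solution on $[0,1]$, with $u(1)=1$ and $u'(1)<0$. For (b) take
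$L_0=R_i=0$ and $\mu(0)<0$. On the set of $\mu\in C([0,\delta])$ with
values in $[\mu(0),0]$, both $m(r)$ and $r^3p(r)$ have size and Lipschitz
constant $O(r^{2l+3})$. For small $\delta$ we thus have $r-2m\geq r/2$, and
the integrated equation for $\mu$ defines a contraction of this set, as in
Section~2.

In both cases let $[0,R[$ be the maximal interval to which the solution
extends. There $\mu$ and $m$ are nondecreasing. Just to the right of $R_i$
we have $u<1$, so $m>0$ on $]R_i,R[$.

We claim that for suitable parameters $\mu$ has a zero. Suppose that
$\mu<0$ on $[0,R[$. Then $R=\infty$. For otherwise $\mu$ and $m'$ are
bounded near $R$, and maximality forces $r-2m\to0$ as $r\to R$. This gives
$r-2m\leq C(R-r)$, so that by (\ref{rode}) $\mu'$ is not integrable up to
$R$, a contradiction. Now for every $r>0$,
\begin{equation}\label{rkey}
-\mu(r)\geq\int_r^\infty\mu'(s)\,ds
\geq\int_r^\infty\frac{m(r)\,ds}{s\,(s-2m(r))}=\lambda(r)\geq0 .
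\end{equation}
This is the analogue of (\ref{nkey}).

\step{Step 2: Shells.}
Subtracting the equations (\ref{rf}) and using $p\leq\rho$ and
(\ref{rkey}), we find
\[
\bigl(re^{\mu-\lambda}\bigr)'
=e^{\mu+\lambda}\bigl(1-4\pi r^2(\rho-p)\bigr)\leq1 .
\]
At $r=1$ we have $re^{\mu-\lambda}=\sqrt3/2<8/9$. Integrating and using
(\ref{rkey}) again gives
\[
e^{2\mu}\leq e^{\mu-\lambda}\leq1-\frac1{9r},\qquad r\geq1 .
\]
For $3\leq r\leq4$ we have $L_0/r^2\leq1/(9r)$, and therefore
$3/4\leq u^2\leq1-36^{-2}$. On this range of $u$ the function $g$ has a
minimum $\gamma>0$, which does not depend on $c_0$. By $2m<r$ and
(\ref{rrho}),
\[
2>m(4)\geq4\pi\int_3^4r^2\rho\,dr\geq4\pi\gamma\,c_0 ,
\]
which is false for $c_0$ large.

\step{Step 3: Balls.}
Take $\mu(0)=-\epsilon$ and $4\pi G(1)\,c_0=\epsilon^{1-n}$, and suppose
that $\mu$ has no zero for any $\epsilon\in\,]0,1]$. Then
$y_\epsilon=-\mu/\epsilon$ takes values in $]0,1]$. By (\ref{rrho}),
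(\ref{gh}), and (\ref{rkey}),
\[
4\pi\rho=(1+O(\epsilon))\,\epsilon\,r^{2l}y_\epsilon^n,\qquad
p=O(\epsilon^2)\,r^{2l},\qquad e^{2\lambda}=1+O(\epsilon),
\]
uniformly in $r>0$. The equation $\mu'=e^{2\lambda}(m/r^2+4\pi rp)$ becomes
\[
y_\epsilon'(r)=-\frac1{r^2}\int_0^rs^{2l+2}y_\epsilon^n\,ds
+O(\epsilon)\,r^{2l+1},\qquad y_\epsilon(0)=1 .
\]
In particular $|y_\epsilon'|\leq Cr^{2l+1}$. By the Arzel\`a-Ascoli
theorem, $y_\epsilon$ converges locally uniformly on $[0,\infty[$ along
some sequence $\epsilon\to0$. Passing to the limit in the integrated
equation, we obtain a solution $y\geq0$ of (\ref{nrho}), (\ref{node}) with
$c=1$, $L_0=0$, and $y(0)=1$. It is strictly decreasing and hence positive,
which Step~3 of Section~2 has ruled out.

\step{Step 4: Support and boundary conditions.}
Fix the parameters such that $\mu$ has a zero. There $u\geq1$, so there is
a first radius $R_0\in\,]R_i,R[$ with $u(R_0)=1$. By (\ref{rode}),
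\[
(r-2m)(r^2+L_0)\,\frac{u'}u
=\Bigl[m\,\Bigl(r+\frac{3L_0}r\Bigr)-L_0\Bigr]+4\pi r^2(r^2+L_0)\,p .
\]
At $R_0$ we have $u'\geq0$ and $p=0$, so the bracket is nonnegative there.
It is strictly increasing for $r>R_i$, because $R_i^2=3L_0$ in both cases.
Hence $u>1$ on $]R_0,R[$, and $\supp\rho=\supp p=[R_i,R_0]$. For
$r\geq R_0$,
\[
m=M<\frac{R_0}2,\qquad
\mu=\mu_\infty+\frac12\ln\Bigl(1-\frac{2M}r\Bigr)
\]
with a constant $\mu_\infty$. Thus $R=\infty$ and $\lambda\to0$ at
infinity. Also $\lambda(0)=0$, since $m=O(r^{2l+3})$. Replacing $\mu$,
$E_0$, $c_0$ by $\mu-\mu_\infty$, $e^{-\mu_\infty}$, $c_0e^{k\mu_\infty}$
does not change $f$ and completes (\ref{rbc}).

\step{Step 5: Regularity and scaling.}
By (\ref{rrho}), $\rho$ and $p$ are $C^1$ for $r>0$. They vanish near the
center of a shell. For a ball with $l=0$ or $l>1/2$ they are $C^1$ up to
$r=0$ with $\rho'(0)=p'(0)=0$, since $\mu'=O(r^{2l+1})$. With $\sigma$ as
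in (\ref{sigma}), the formulas
\[
\mu'=\frac{r\,(\sigma+4\pi p)}{1-2r^2\sigma},\qquad
\lambda'=\frac{r\,(4\pi\rho-\sigma)}{1-2r^2\sigma}
\]
then give the regularity of $\mu$ and $\lambda$.

For $a>0$ the triple $a^2f(ax,v)$, $\lambda(ar)$, $\mu(ar)$ is again a
solution of the form (\ref{ansatz}). Here $M$, $R_i$, $R_0$ are divided by
$a$, and $L_0$ by $a^2$. A suitable $a$ gives the prescribed value. \prfe

\noindent{\bf Final remark:} The last scaling preserves $c_0L_0^{l+1}$ and
the central value of the potential, so a large amplitude amounts to a large
$L_0$. The shells above thus come from the end of the parameter range
opposite to the one used in \cite{R99}, where they lie close to a ball.
This is why they can be constructed without any knowledge of the balls.

\end{document}
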